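\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ent}{ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

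\title[Stable intersections with every sufficiently regular partner]{Conformal Cantor sets that intersect stably with every sufficiently regular partner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a generic conformal Cantor set $K\subset\C$ of class $C^{1+\alpha}$ and dimension $d$ intersects stably with translates of \emph{every} conformal Cantor set $K'$ of dimension greater than $2-d$ and class $C^{1+\beta}$, provided $\beta>\alpha(2-d)/d$. In particular $K-K'$ is the closure of its interior. This strengthens the theorem of Ara\'ujo, Moreira and Zamudio on generic pairs. For small $\alpha$ the bound on $\beta$ is optimal up to an absolute constant: every conformal Cantor set has a rougher partner, with sum of dimensions greater than $2$, such that the difference set has empty interior.
\end{abstract}

\maketitle

\section{Introduction}

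Our purpose is to strengthen the main theorem of \cite{AMZ}. It says that for an open and dense set of pairs $(K,K')$ of conformal Cantor sets with $HD(K)+HD(K')>2$, the set
\[
\II_s(K,K')=\{\lambda\in\C:(K+\lambda,K')\text{ has stable intersection}\}
\]
is dense in $\II(K,K')=K'-K$. The perturbation used there is tailored to the pair. We show that $K$ can be chosen first, once and for all, and that $K'$ only has to be regular enough.

Call a Cantor set \emph{locally holomorphic} if its expanding map is holomorphic on a neighbourhood of it. Let $\HH^{1+\alpha}_\Sigma$ be the closure of the locally holomorphic sets in the space $\Omega^{1+\alpha}_\Sigma$ of $C^{1+\alpha}$ conformal Cantor sets of type $\Sigma$. The perturbations of \cite{AMZ} also take place in this class. By \cite[\S2.5]{AMZ}, it contains every non-essentially real set that is smoother than $C^{1+\alpha}$, and it is dense in the space $\Omega_\Sigma$ of all conformal Cantor sets of type $\Sigma$. Here is a first form of our main result.

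\begin{theorem}\label{thm:A}
Let $0<\alpha<\infty$. There is a residual set of $K\in\HH^{1+\alpha}_\Sigma$ with the following property, where $d=HD(K)$. Let $K'$ be any conformal Cantor set, of any type, of class $C^{1+\beta}$, such that
\[
HD(K)+HD(K')>2\qquad\text{and}\qquad \beta>\frac{\alpha(2-d)}{d}.
\]
Then $\II_s(K,K')$ is dense in $\II(K,K')$, and $\II\setminus\II_s$ has upper box dimension smaller than $2$. In particular, $K-K'$ is the closure of its interior.
\end{theorem}

When the dimensions add up to more than $2$, one of them exceeds $1$, and for $d>1$ the theorem allows $\beta=\alpha$. So a generic set of dimension greater than $1$ works with all partners of its own class and of large enough dimension, including $K'=\pm K$. The proof also gives the theorem of \cite{AMZ}, in the $C^\infty$ topology, with $K'$ arbitrary and unperturbed (Theorem \ref{thm:main}).

Taking $\alpha$ small, we see that for each $\beta>0$ a dense set of $K\in\Omega_\Sigma$ works with all $C^{1+\beta}$ partners. One would like to remove the condition on $\beta$ altogether, at least when $K$ is generic or nonlinear enough. Our second result shows that this fails for every $K$.

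\begin{theorem}\label{thm:B}
Let $K$ be any conformal Cantor set of class $C^{1+\alpha}$, $0<\alpha\le1$, and dimension $d$. Let $d'<2$ satisfy $2-d<d'\le\frac{11}{10}(2-d)$, and put
\[
\beta=\frac{\alpha(2-d)}{1500\,(d+8\alpha)}.
\]
There is a conformal Cantor set $K'$ of class $C^{1+\beta}$ and dimension $d'$ such that $(sK+t)\cap K'=\emptyset$ for a dense set of $(s,t)\in\C^*\times\C$. No pair $(sK+t,K')$ has stable intersection, and $K-K'$ has empty interior.
\end{theorem}

For $\alpha\le\min(1,d)$, the thresholds in the two theorems differ by at most an absolute factor. We do not determine the best constant, and we do not claim that Theorem \ref{thm:A} is optimal for large $\alpha$.

The subject goes back to the study of homoclinic bifurcations \cite{PT} and to a conjecture of Palis, which Moreira and Yoccoz \cite{MY} proved for regular Cantor sets on the line. Takahashi \cite{T} adapted their method to self-similar sets. In the complex setting, stable intersections appear in the work of Buzzard \cite{Bu}, and sufficient conditions were given by Biebler \cite{Bi} and by Ara\'ujo and Moreira \cite{AM}.

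For prescribed nonlinear sets there are recent results on the size of $K-K'$. Py\"or\"al\"a \cite{Py} computes the dimension of sums of self-conformal sets, and Algom, Rodriguez Hertz and Wang \cite{ARW} obtain positive measure on the line. These results do not give interior points or stability. Sums of a random set and a deterministic one were studied by Shmerkin and Suomala \cite{SS}, but their random sets are not dynamically defined. In the negative direction, Sannami \cite{Sa} found a regular Cantor set whose difference set is nowhere dense and has positive measure, and Moreira \cite{M} proved that no intersection on the line is stable in the $C^1$ topology.

We take from \cite{MY} and \cite{AMZ} the idea of producing a recurrent compact set by a random perturbation. In place of the scale recurrence lemma we use a short projection estimate in the spirit of \cite{PS,HS}. The main new difficulty is that there are far too many partners for a union bound. We therefore give the perturbation a long memory, let it fail on some of the memory states, and build for each partner a recurrent set that avoids those states. The proof of Theorem \ref{thm:B} borrows from \cite{M} the idea of putting many copies of $K$ in general position and pushing pieces of $K'$ into their gaps. The H\"older exponent comes from a new iteration, in which a strategy for avoiding $K$ is repeatedly built into the dynamics of $K'$.

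Section \ref{sec:def} contains the definitions and reduces Theorem \ref{thm:A} to Theorem \ref{thm:rec} and Proposition \ref{prop:ent}. Section \ref{sec:rand} introduces the random perturbations. In Section \ref{sec:proof} we prove Theorem \ref{thm:rec}, assuming Proposition \ref{prop:proj}. The two propositions are proved in Sections \ref{sec:proj} and \ref{sec:ent}. Section \ref{sec:flex} proves Theorem \ref{thm:B} and depends only on \S\S\ref{ss:not}--\ref{ss:cantor}.

\section{Notation and preliminaries}\label{sec:def}

\subsection{Notations}\label{ss:not}
We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ that depends only on data already fixed, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Affine maps are maps $z\mapsto sz+t$ with $s\in\C^*$. A conformal derivative is identified with a complex number. The divided difference of a map $\phi$ is
\[
[\phi](x,y)=\frac{\phi(x)-\phi(y)}{x-y},\qquad [\phi](x,x)=\phi'(x).
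\]

\subsection{The space of conformal Cantor sets}\label{ss:cantor}
We use the definitions of \cite{AM,AMZ}. Let $\Sigma$ be a mixing subshift of finite type. Let $G(a)\subset\C$ be disjoint compact connected sets indexed by its letters. Let $g$ be a $C^{1+\alpha}$ map that is an expanding diffeomorphism near each $G(a)$. We require that $g(G(a))$ contain $G(b)$ if $(a,b)$ is admissible, and be disjoint from it otherwise. The set $K=\bigcap_n g^{-n}(\bigcup_aG(a))$ is a \emph{conformal Cantor set} of type $\Sigma$ if $Dg(x)$ is conformal for all $x\in K$.

The space $\Omega^{1+\alpha}_\Sigma$, $0<\alpha\le\infty$, carries the $C^{1+\alpha}$ topology on $g$. The union $\Omega_\Sigma$ of these spaces carries the inductive limit topology. After a slight enlargement, the same pieces serve for all maps near $g$. Conformality is a closed condition on these maps, so residual subsets of $\HH^{1+\alpha}_\Sigma$ are dense.

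For an admissible word $\ba=(a_0,\dots,a_n)$, let $K(\ba)$ be its cylinder. Let $f_\ba$ be the inverse branch of $g^n$ that sends $K(a_n)$ onto $K(\ba)$. Words are concatenated by identifying the last letter of one with the first letter of the next, so that $f_{\ba\bb}=f_\ba\circ f_\bb$. We choose base points $c_a\in K(a)$, whose itineraries are fixed once for each type, and put $r(\ba)=|f_\ba'(c_{a_n})|$.

Let $d=HD(K)$ and $\alpha_0=\min(\alpha,1)$. We use the following standard consequences of bounded distortion (see \cite{AM}, \cite[\S2, \S4.2]{AMZ} and \cite[Ch.~4]{PT}). Here $\mu>1$ and $x,y,z\in K(a_n)$.
\begin{itemize}
\item[(E1)] $C^{-n}\le r(\ba)\le\mu^{-n}$. Both $|[f_\ba](x,y)|$ and $\diam K(\ba)$ are $\approx r(\ba)$, and $\dist(K(\ba),K\setminus K(\ba))\gtrsim r(\ba)$.
\item[(E2)] $[f_\ba](x,y)=f'_\ba(z)(1+O(\tau^{\alpha_0}))$ if $|x-z|,|y-z|\le\tau$.
\item[(E3)] For $x\in K$ and $\tau\le1$, the $d$-dimensional Hausdorff measure of $K\cap B(x,\tau)$ is $\approx\tau^d$.
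\end{itemize}
Moreover $0<d<2$, and $d$ depends continuously on $K$.

\subsection{Limit geometries and the recurrent compact criterion}
Let $\Sigma^-$ be the set of admissible sequences $\theta=(\dots,\theta_{-1},\theta_0)$, and write $\theta|n=(\theta_{-n},\dots,\theta_0)$. The \emph{limit geometry} of $\theta$ is the embedding of $G(\theta_0)$ given by
\[
k^\theta=\lim_{n\to\infty}\frac{f_{\theta|n}-f_{\theta|n}(c_{\theta_0})}{f'_{\theta|n}(c_{\theta_0})}.
\]
It depends continuously on $\theta$ and on $K$. By (E1) and (E2), on $K(\theta_0)$ the convergence is exponentially fast and the maps $k^\theta$ are uniformly bi-Lipschitz. There are affine maps $F^\theta_\ba$ such that
\[
k^\theta\circ f_\ba=F^\theta_\ba\circ k^{\theta\ba},\qquad F^\theta_{\ba\bb}=F^\theta_\ba\circ F^{\theta\ba}_\bb,\qquad |DF^\theta_\ba|\approx r(\ba).
\]
We put $x^\theta_\ba=F^\theta_\ba(0)=k^\theta(f_\ba(c_{a_n}))$.

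A \emph{configuration} is an embedding $h:G(a)\to\C$ of class $C^{1+\ve}$ for some $\ve>0$. It is \emph{conformal} if its derivative is conformal on $K(a)$. A pair $(h,h')$ of configurations of $K$ and $K'$ has \emph{stable intersection} if $h(K(a))\cap h'(K'(a'))\neq\emptyset$, and this persists under small changes of $h$, $h'$, $K\in\Omega_\Sigma$ and $K'\in\Omega_{\Sigma'}$.

A \emph{relative configuration} is a triple $u=(\theta,\theta',A)$ with $A$ affine. It represents the pair $(k^\theta,A\circ k^{\theta'})$. We write
\[
E_u=A\circ k^{\theta'}(K'(\theta'_0)),\qquad
T_{\ba,\ba'}u=\bigl(\theta\ba,\ \theta'\ba',\ (F^\theta_\ba)^{-1}\circ A\circ F^{\theta'}_{\ba'}\bigr).
\]
A compact set $\LL$ of relative configurations is \emph{recurrent} if each $u\in\LL$ has an image $T_{\ba,\ba'}u$ in the interior of $\LL$.

\begin{theorem}[{\cite[Theorem B]{AM}}]\label{thm:AM}
Every relative configuration in a recurrent compact set has stable intersection.
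\end{theorem}

\begin{definition}
For configurations $h,h'$, let $\II$ be the set of $\lambda\in\C$ such that $(h+\lambda,h')$ intersects, and $\II_s$ the set such that it has stable intersection. The pair $(K,K')$ has \emph{property} (S) if, for all conformal configurations $h,h'$, the set $\II_s$ is dense in $\II$ and $\II\setminus\II_s$ has upper box dimension smaller than $2$.
\end{definition}

\subsection{Multipliers}
Fix a letter $a$ of $\Sigma$. A \emph{loop} is a word from $a$ to $a$. It is \emph{simple} if $a$ occurs only at its two ends. Every loop is a concatenation of simple loops in a unique way. Fix two distinct simple loops $e_1,e_2$. Let $\zeta_i$ be the derivative of $f_{e_i}$ at its fixed point, and take the fixed point of $f_{e_2}$ as the base point $c_a$. By (E2) and the chain rule for divided differences,
\begin{equation}\label{eq:insert}
[f_{\ba e_i^{n+1}\bb}](x,y)=\zeta_i\,(1+o(1))\,[f_{\ba e_i^{n}\bb}](x,y)\qquad(n\to\infty),
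\end{equation}
uniformly in $\ba,\bb,x,y$. The same holds after composing on the left with a limit geometry or with a fixed conformal configuration. We say that $K$ has \emph{dense multipliers} if $\zeta_1,\zeta_2$ generate a dense subgroup of $\C^*$.

\begin{lemma}\label{lem:mult}
The Cantor sets with dense multipliers are residual in $\HH^{1+\alpha}_\Sigma$, and the locally holomorphic ones among them are dense.
\end{lemma}

\begin{proof}
By Kronecker's theorem, the pairs that generate a dense subgroup form a dense $G_\delta$ subset of $(\C^*)^2$. The pair $(\zeta_1,\zeta_2)$ is continuous in $K$. So it suffices to move it freely near a locally holomorphic $K$, which we do as in \cite[\S2.6]{AMZ}.

The two periodic orbits are distinct. Around each of the two fixed points take a small cylinder that contains no other point of these orbits. Precompose $g$ with a smooth diffeomorphism close to the identity. Near each of the two cylinders let it be an affine map fixing the periodic point, and near the rest of $K$ and away from $K$ let it be the identity. The new Cantor set is locally holomorphic, and its multipliers fill a neighbourhood of $(\zeta_1,\zeta_2)$.
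\end{proof}

The next lemma is a variant of an argument in \cite{MY} and \cite[\S2.6]{AMZ}.

\begin{lemma}\label{lem:spread}
If $K$ has dense multipliers and some relative configuration $(\theta,\theta',A)$ of $(K,K')$ has stable intersection, then $(K,K')$ has property \textup{(S)}.
\end{lemma}

\begin{proof}
Let $h,h'$ be conformal configurations, let $h(x)+\lambda=h'(x')$ with $x\in K$ and $x'\in K'$, and let $\tau>0$ be small. Take cylinders $K(\ba)\ni x$ and $K'(\ba')\ni x'$ of size $\approx\tau$. Using connecting words $\bc_1,\bc_2,\bc'$ of bounded length, put
\[
\bb_{ij}=\ba\,\bc_1\,e_1^{n+i}e_2^{n+j}\,\bc_2\,(\theta|n),\qquad \bb'=\ba'\,\bc'\,(\theta'|n').
\]
Here $n'$ is chosen so that $r(\bb')\approx r(\bb_{00})$. It tends to infinity with $n$.

Consider the ratio of the derivatives of $h'\circ f_{\bb'}$ and $h\circ f_{\bb_{ij}}$ at the base points. For $i=j=0$ it lies in a fixed compact subset of $\C^*$. By \eqref{eq:insert}, for $n$ large we can bring it as close to $DA$ as we like, with $(i,j)$ in a fixed finite subset of $\Z^2$.

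For $n$ large, these two maps, normalized at the base points, are $C^{1+\ve}$ close to $k^{\theta'}$ and $k^\theta$ for some fixed $\ve>0$ \cite[Lemma 3.11]{AM}. Fix such an $n$, independent of $\lambda$ and $\tau$. Stable intersection is an open condition. Hence $((h+\tilde\lambda)\circ f_{\bb_{ij}},h'\circ f_{\bb'})$ has stable intersection for all $\tilde\lambda$ in a disc of radius $\approx\tau$ at distance $O(\tau)$ from $\lambda$. This disc lies in $\II_s$. So $\II_s$ is dense in $\II$, and $\II\setminus\II_s$ is uniformly porous, which gives the bound on its dimension.
\end{proof}

\subsection{Families of Cantor sets}
A family $\FF$ of conformal Cantor sets of one type is \emph{uniform} if its members satisfy (E1)--(E3) with the same constants and the same H\"older exponent. The distance between $K_1,K_2\in\FF$ is $\sup|k_1^\theta(x_1)-k_2^\theta(x_2)|$, taken over all $\theta$ and all points $x_i\in K_i(\theta_0)$ with the same itinerary. Let $\ent(\FF)$ be the infimum of the $\chi>0$ such that, for all small $\delta$, the family has a $\delta$-dense subset with at most $\exp(\delta^{-\chi})$ elements.

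\begin{proposition}\label{prop:ent}
The $C^{1+\beta}$ conformal Cantor sets of a given type with dimension in $[d_1,d_2]$ form a countable union of uniform families $\FF$ with $\ent(\FF)\le d_2/\beta$.
\end{proposition}

We will lower the entropy by discarding part of the partner.

\begin{lemma}\label{lem:sub}
Let $0<d_1<d_2<HD(K')$. There is a conformal Cantor set $K''\subset K'$, as smooth as $K'$, with dimension in $[d_1,d_2]$ and the following property. If a relative configuration of $(K,K'')$ has stable intersection, then so does a relative configuration of $(K,K')$.
\end{lemma}

\begin{proof}
Fix $d_3\in(d_1,d_2)$ and a letter of $K'$. By (E3) and mixing, the sum of $r(\bb)^{d_3}$ over the loops of length $n$ at that letter tends to infinity with $n$. Select some of these loops so that the sum lies in $[1,2]$. The $n$-th iterate of the expanding map on the corresponding pieces defines $K''$. For $n$ large, the sum with exponent $d_1$ is large and the sum with exponent $d_2$ is small. Hence $d_1\le HD(K'')\le d_2$.

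Up to affine maps, the limit geometries of $K''$ are restrictions of those of $K'$. Also, every small perturbation of $K'$ contains a small perturbation of $K''$. This gives the last assertion.
\end{proof}

\subsection{Main theorems}

\begin{theorem}\label{thm:rec}
Let $K\in\Omega^{1+\alpha}_\Sigma$, $\alpha<\infty$, be locally holomorphic, with dense multipliers and dimension $d$. Let $\FF$ be a uniform family such that
\[
d+\inf_{K'\in\FF}HD(K')>2\qquad\text{and}\qquad\ent(\FF)<d/\alpha .
\]
Then there is a locally holomorphic $\tilde K$, as smooth as $K$ and arbitrarily $C^{1+\alpha}$ close to it, with a neighbourhood $\mathcal O\subset\Omega_\Sigma$ such that every pair in $\mathcal O\times\FF$ has a non-empty recurrent compact set.
\end{theorem}

\begin{theorem}\label{thm:main}
\textup{(a)} Let $0<\alpha<\infty$. For a residual set of $K\in\HH^{1+\alpha}_\Sigma$, the pair $(K,K')$ has property \textup{(S)} for every $K'$ as in Theorem \ref{thm:A}.

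\textup{(b)} Let $0<\alpha\le\infty$ and let $K'$ be any conformal Cantor set. Then $(K,K')$ has property \textup{(S)} for a residual set of those $K\in\HH^{1+\alpha}_\Sigma$ with $HD(K)+HD(K')>2$.
\end{theorem}

Part (a), with $h$ and $h'$ the inclusions of the pieces, gives Theorem \ref{thm:A}. Property (S) implies that the pair belongs to the open set $U$ of \cite[\S2.6]{AMZ}, so part (b) contains the density theorem of that paper.

\begin{proof}
(a) Proposition \ref{prop:ent}, applied to all types and all rational $\beta,d_1,d_2$, gives countably many families $\FF$. For each of them, the conditions $d+d_1>2$ and $d_2/\beta<d/\alpha$ define an open subset of $\HH^{1+\alpha}_\Sigma$. By Lemma \ref{lem:mult} and Theorem \ref{thm:rec}, all $K$ in this open set, except for a nowhere dense set, have a non-empty recurrent compact set with each member of $\FF$. Remove these nowhere dense sets, and remove the $K$ without dense multipliers. What remains is residual.

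Let $K$ be in this residual set and let $K'$ be as in Theorem \ref{thm:A}. We may decrease $\beta$ slightly to make it rational. Choose rationals
\[
2-d<d_1<d_2<\min\bigl(HD(K'),\ \beta d/\alpha\bigr).
\]
The set $K''$ of Lemma \ref{lem:sub} belongs to one of the families with these parameters, so $(K,K'')$ has a non-empty recurrent compact set. Theorem \ref{thm:AM} and Lemmas \ref{lem:sub} and \ref{lem:spread} give property (S).

(b) Argue in the same way with the family $\{K'\}$, whose entropy is zero. For $\alpha=\infty$, apply Theorem \ref{thm:rec} with arbitrarily large finite exponents.
\end{proof}

\section{Random perturbations of conformal Cantor sets}\label{sec:rand}

In Sections \ref{sec:rand}--\ref{sec:proj}, $K$ and $\FF$ are as in Theorem \ref{thm:rec}. Put $\gamma=d+\inf_\FF HD(K')-2$, and fix $\chi$ with $\ent(\FF)<\chi<d/\alpha$. Take an integer $p\ge2$ so large that $m=\lceil\alpha(p+1)\rceil+2$ satisfies
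\begin{equation}\label{eq:mp}
(m+2)\chi<pd .
\end{equation}
Put $\ve=\gamma/(10m)$, which is less than $1/10$. A large integer $\Lambda$ will be fixed in Section \ref{sec:proj}. The parameter $\rho>0$ is chosen last and is as small as needed. Implicit constants do not depend on $\rho$, and they depend on $\Lambda$ only where we say so.

\subsection{Blocks}
Consider the $\Lambda^2$ points of the grid of mesh $1/\Lambda$ in the square $[1,2)\times[0,1)$. For each of them choose $(i,j)\in\Z^2$ such that $\zeta_1^i\zeta_2^j$ is within $1/(10\Lambda)$ of it. We can take the exponents $i$ to be distinct, since a fixed $i$ gives only finitely many points in a compact subset of $\C^*$. Let $\mathcal S$ be the set of the corresponding loops $e_1^{n+i}e_2^{n+j}$, where $n$ is large in terms of $\Lambda$.

Let $N=\lceil\sqrt{\log(1/\rho)}\,\rceil$, $r_0=r(e_1^Ne_2e_1^ne_2^n)=\rho^{o(1)}$ and $\rho_1=\rho/r_0$. For $\theta$ ending with $a$ and $\bs\in\mathcal S$, put $\phi_\bs=k^\theta\circ f_{e_1^Ne_2\bs}$. By \eqref{eq:insert}, for $x,y\in K(a)$ and distinct $\bs,\bs'\in\mathcal S$,
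\begin{equation}\label{eq:steer}
|[\phi_\bs](x,y)|\approx r_0,\qquad |[\phi_\bs](x,y)-[\phi_{\bs'}](x,y)|\gtrsim r_0/\Lambda .
\end{equation}

Partition $K(a)$ into cylinders of size $\approx\rho_1$. Extend each of their words, by boundedly many letters, to a loop ending with $e_2$. Discard the loops that contain $e_1^N$, and let $\mathcal V$ be the set of the others. The points whose itinerary shows $e_1^N$ at a given place have $d$-dimensional measure $\lesssim r(e_1^N)^d$, and there are $O(\log(1/\rho))$ places. So the discarded proportion tends to zero, and $\#\mathcal V\approx\rho_1^{-d}$.

The set of \emph{blocks} is
\[
\WW=\{e_1^Ne_2\,\bs\,v:\ \bs\in\mathcal S,\ v\in\mathcal V\}.
\]
Thus $\#\WW=\rho^{-d+o(1)}$ and $r(w)\approx\rho$ for $w\in\WW$. No block is a prefix of another. In a concatenation of blocks, $e_1^N$ occurs only at the beginnings of the blocks.

A \emph{state} is an element of $\WW^p$, and a \emph{window} is an element of $\WW^{p+1}$. Let $\Theta\subset\Sigma^-$ be the open and closed set of sequences that end with $p$ blocks. These blocks are uniquely determined, and they form the state of the sequence.

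\subsection{The family $g^\omega$}
Put $\ell=\rho^{p+1}$ and $\sigma=\rho^{m-1-\ve}$. The cylinders of the windows $\bc$ are disjoint and have size $\approx\ell$. By (E1), for a small constant $c>0$ there are smooth functions $b_\bc$ with the following properties. Each $b_\bc$ equals $1$ on the $c\ell$-neighbourhood of $K(\bc)$ and is supported in the $2c\ell$-neighbourhood. It vanishes on the $2c\ell$-neighbourhood of $K\setminus K(\bc)$, and $\|D^jb_\bc\|\le C_j\ell^{-j}$.

Let $\omega=(\omega_\bc)$ be independent random variables, indexed by the windows and uniform in the unit disc. Define
\[
\Phi=Id+\sum_\bc b_\bc\,t_\bc,\qquad t_\bc=\sigma\,\omega_\bc\,f'_\bc(c_a),\qquad g^\omega=g\circ\Phi^{-1}.
\]
Then $\|\Phi-Id\|_{C^{1+\alpha}}\lesssim\sigma\ell^{-\alpha}\le\rho^{1-\ve}$. The perturbation is supported where $g$ is holomorphic, so $g^\omega\to g$ in $C^{1+\alpha}$ as $\rho\to0$. Let $K^\omega$ be the Cantor set of $g^\omega$, and let $x^\omega\in K^\omega$ be the point with the same itinerary as $x\in K$.

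The inverse branches of $g^\omega$ are the maps $\Phi\circ\varphi$, where $\varphi$ is an inverse branch of $g$. These are contractions, so $|x^\omega-x|\lesssim\ell\sigma$, which is much smaller than $\ell$. Hence $\Phi$ is a translation near each point of $K^\omega$, and $K^\omega$ is locally holomorphic. If $x=\varphi(y)$, then
\begin{equation}\label{eq:branch}
x^\omega=\varphi(y^\omega)+t(x),
\end{equation}
where $t(x)=t_\bc$ if $x\in K(\bc)$ for a window $\bc$, and $t(x)=0$ otherwise. We mark the objects attached to $K^\omega$ with the superscript $\omega$.

\begin{lemma}\label{lem:pert}
Let $\theta\in\Theta$ have state $\xi$, and let $w\in\WW$. For $z$ in a bounded set,
\begin{equation}\label{eq:pert}
(F^{\theta,\omega}_w)^{-1}\circ F^\theta_w(z)=z-\sigma\omega_{\xi w}+O(\rho^{m+1/2}).
\end{equation}
\end{lemma}

\begin{proof}
The occurrences of $e_1^N$ locate the blocks, and no block is a prefix of another. So every window in the two-sided sequence $\theta e_2^\infty$ lies inside $\theta$. In $\theta we_2^\infty$ there is exactly one more window, namely $\xi w$.

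Put $z_0=c_a$, $y_0=f_w(c_a)$, $z_n=f_{\theta|n}(z_0)$ and $y_n=f_{\theta|n}(y_0)$. Let $n_0$ be the length of $\xi$. By the previous paragraph, $z_0$, $y_0$ and $f'_w(c_a)$ are unchanged by the perturbation. Also $t(y_n)=t(z_n)$ for $n\ne n_0$, while $t(y_{n_0})=t_{\xi w}$ and $t(z_{n_0})=0$. For $n<n_0$ neither point moves.

Let $\varphi_n$ be the branch that takes $z_{n-1}$ to $z_n$, and let $q_n(y,z)=[\varphi_n](y,z)/\varphi'_n(z)$. Then
\[
x^\theta_w=(y_0-z_0)\prod_{n\ge1}q_n(y_{n-1},z_{n-1}),\qquad
DF^\theta_w=f'_w(c_a)\prod_{n\ge1}\frac{\varphi_n'(y_{n-1})}{\varphi_n'(z_{n-1})}.
\]
By \eqref{eq:branch}, the perturbed quantities are given by the same products at the points $y^\omega_n,z^\omega_n$, except that the first product has the extra factor $1+t_{\xi w}/(y_{n_0}-z_{n_0})$.

The factors in both products are holomorphic and non-zero near the pairs of points involved, and they equal $1$ on the diagonal. So the $n$-th factors change by a relative amount $O(\min(\ell\sigma,\mu^{-n}))$. The sum of these errors is $O(\ell\sigma\log(1/\rho))=O(\rho^{m+3/2})$, because $p\ge2$. Thus $DF^{\theta,\omega}_w=DF^\theta_w(1+O(\rho^{m+3/2}))$.

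The factors with $n>n_0$ have product $1+O(\ell)$. Hence
\[
\frac{x^\theta_w\,t_{\xi w}}{y_{n_0}-z_{n_0}}=\sigma\omega_{\xi w}\frac{f'_{\xi w}(c_a)}{f'_\xi(c_a)}(1+O(\ell))=\sigma\omega_{\xi w}\,DF^\theta_w\,(1+O(\ell)).
\]
It follows that $x^{\theta,\omega}_w=x^\theta_w+\sigma\omega_{\xi w}DF^\theta_w+O(\rho^{m+3/2})$. Since $|DF^\theta_w|\approx\rho$, this proves \eqref{eq:pert}.
\end{proof}

\section{Proof of Theorem \ref{thm:rec}}\label{sec:proof}

\subsection{Good translations}
Call a compact set $E\subset\C$ \emph{regular} if, for some $d'\in[2-d+\gamma,2]$, it carries a measure $\nu$ with
\[
C_0^{-1}\tau^{d'}\le\nu(B(y,\tau))\le C_0\tau^{d'}\qquad(y\in E,\ 0<\tau\le1).
\]
We fix $C_0$ so that all sets $E_u$ of diameter at least $1$ that come from members of $\FF$ are regular. Translations and expanding affine maps preserve regularity.

\begin{proposition}\label{prop:proj}
If $\Lambda$ is large enough, the following holds for all small $\rho$. Let $\theta$ end with $a$, let $\WW'\subset\WW$ contain at least half of the blocks, let $E$ be regular and let $y_0\in E$. Then there is a set of $t\in\C$, of area at least $\rho^\ve$ and within distance $O(1)$ of $y_0$, for which
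\[
\#\{w\in\WW':\dist(x^\theta_w+t,E)\le2\rho\}\ge\rho^{-\gamma+\ve}.
\]
\end{proposition}

The proof is given in Section \ref{sec:proj}.

\subsection{Safe sets and trees}
The \emph{successors} of a state $(w_1,\dots,w_p)$ are the states $(w_2,\dots,w_p,w)$ with $w\in\WW$. A non-empty set $\GG$ of states is \emph{safe} if each of its elements has at least half of its successors in $\GG$. Put
\[
M=\lfloor4^{-p}(\#\WW)^p\rfloor=\rho^{-pd+o(1)}.
\]

\begin{lemma}\label{lem:safe}
For every set $Z$ of at most $M$ states there is a safe set $\GG(Z)$ disjoint from $Z$.
\end{lemma}

\begin{proof}
Let $\mathsf P$ be the operator that averages over successors. The function $\mathsf P^p1_Z$ is constant, equal to the density of $Z$, which is at most $4^{-p}$. Put $\Psi=\sum_{j=0}^{p-1}4^j\mathsf P^j1_Z$ and $\GG(Z)=\{\Psi<1\}$. This set is disjoint from $Z$. It is non-empty because the mean of $\Psi$ is less than $1$. On it we have $\mathsf P\Psi\le\frac14\Psi+\frac14<\frac12$, so at most half of the successors satisfy $\Psi\ge1$.
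\end{proof}

Fix a safe set $\GG$ and a sequence $\theta\in\Theta$ with state in $\GG$. A \emph{tree of height $j$ over $\theta$}, $0\le j\le m$, is a set of sequences $\bw$ of at most $j$ blocks, containing the empty sequence and closed under taking prefixes, such that:
\begin{itemize}
\item the state of each $\theta\bw$ is in $\GG$;
\item for $1\le i\le j$, each sequence of $i-1$ blocks has exactly $\lceil\rho^{-\gamma+\ve+4\ve(j-i)}\rceil$ children.
\end{itemize}
The tree is \emph{$\tau$-close} to $E$ if $\dist(x^\theta_\bw,E)\le\tau$ for all its leaves $\bw$. The part of a tree of height $j$ that lies below a first block $w$ is a tree of height $j-1$ over $\theta w$.

\begin{lemma}\label{lem:ext}
Let $0\le j<m$. Suppose that a tree of height $j$ over $\theta$ is $\rho^{j-\ve/2}$-close to a regular set $E$. Let $t$ be uniform in $B(0,\rho^{j-\ve})$. With probability at least $\rho^{4\ve}$, some tree of height $j+1$ over $\theta$ is $\rho^{j+1-\ve/4}$-close to $E-t$.
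\end{lemma}

\begin{proof}
Let $\bw$ be a leaf and $F=F^\theta_\bw$, so that $|DF|\approx\rho^j$. The set $F^{-1}(E)$ is regular and contains a point $y_0$ with $|y_0|\lesssim\rho^{-\ve/2}$. Apply Proposition \ref{prop:proj} to this set, to $\theta\bw$, and to the blocks that lead from the state of $\theta\bw$ into $\GG$. The variable $t/DF$ is uniform in a disc of radius $\approx\rho^{-\ve}$ about $0$. So, with probability $\gtrsim\rho^{3\ve}$, at least $\rho^{-\gamma+\ve}$ of these blocks $w$ satisfy $\dist(x^\theta_{\bw w},E-t)\lesssim\rho^{j+1}$. In that case call $\bw$ \emph{extendable}.

The expected proportion of extendable leaves is at least $2\eta$ for some $\eta\approx\rho^{3\ve}$. Therefore this proportion is at least $\eta$ with probability at least $\eta\ge\rho^{4\ve}$. Suppose this happens, and delete the other leaves. Going up level by level, delete each vertex that retains less than a fraction $\eta/m$ of its children, together with its descendants. Each level removes less than a fraction $\eta/m$ of the original leaves, so the root survives. Since $\eta/m\ge\rho^{4\ve}$, the surviving vertices and the extensions of the surviving leaves contain the required tree.
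\end{proof}

\subsection{The probabilistic estimate}
Let $R$ be a large constant and let $1\le c\le4$. A pair $(\theta,E)$ is \emph{$c$-good} for $\GG$ if:
\begin{itemize}
\item $\theta\in\Theta$ has its state in $\GG$, and $R/c\le\diam E\le cR^2$;
\item some tree of height $m$ over $\theta$ is $c\rho^{m-\ve/4}$-close to $E$.
\end{itemize}
Given $K'\in\FF$, a relative configuration $u=(\theta,\theta',A)$ is $c$-good if $(\theta,E_u)$ is. This notion is defined through the unperturbed points $x^\theta_\bw$, so it does not depend on $\omega$.

There are $1$-good configurations. To see this, start with one such that $0\in E_u$ and $\diam E_u=R$, take the tree of height $0$, and apply Lemma \ref{lem:ext} $m$ times.

\begin{lemma}\label{lem:step}
Let $u=(\theta,\theta',A)$ be $4$-good, with state $\xi$. Except on an event of probability at most $\exp(-\rho^{-\gamma/2})$, there are a block $w$ and a word $w'$ such that the pair
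\begin{equation}\label{eq:model}
\bigl(\theta w,\ E_{T_{w,w'}u}-\sigma\omega_{\xi w}\bigr)
\end{equation}
is $1$-good. Here $T_{w,w'}$ is the unperturbed operator.
\end{lemma}

\begin{proof}
Let $w$ be a first block of the tree of $u$. The subtree below $w$ is $\rho^{m-1-\ve/2}$-close to $(F^\theta_w)^{-1}(E_u)$. The points that realize this lie in a disc $B(0,C)$, with $C$ independent of $R$.

The set $(F^\theta_w)^{-1}(E_u)$ has diameter $\gtrsim1/\rho$. So there is a cylinder $K'(w')$ whose image in this set contains one of those points and has diameter in $[R,R^2]$. This image is $E_{T_{w,w'}u}$. By (E1) it is at distance $\gtrsim R$ from the rest of the set. For $R$ large it therefore contains all of those points.

By Lemma \ref{lem:ext} with $j=m-1$, the pair \eqref{eq:model} is $1$-good with probability at least $\rho^{4\ve}$. These events are independent for different $w$, and there are at least $\rho^{-\gamma+\ve+4\ve(m-1)}$ first blocks. Since $(4m+1)\ve\le\gamma/2$, the lemma follows.
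\end{proof}

We now discretize. Let $\FF_0$ be a $\rho^{m+2}$-dense subset of $\FF$. By \eqref{eq:mp} we can take $\#\FF_0\le e^M$.

For all $K'$ and $\GG$, the affine parts of the good configurations lie in a fixed compact set. So there is a set $\mathcal N$ of at most $\rho^{-C}$ triples with the following property. Each good $u=(\theta,\theta',A)$ has an \emph{approximant} $\bar u=(\bar\theta,\bar\theta',\bar A)\in\mathcal N$. This means that the coefficients of $A$ and $\bar A$ differ by at most $\rho^{m+2}$, and that $\bar\theta,\bar\theta'$ share their last $C'\log(1/\rho)$ letters with $\theta,\theta'$. We take $C'$ so large that the states agree and the limit geometries differ by at most $\rho^{m+2}$ on the Cantor sets.

Let $\bar K\in\FF_0$ and let $\GG$ be safe. A state $\xi\in\GG$ \emph{fails} for $(\bar K,\GG)$ if some $4$-good $\bar u\in\mathcal N$ with state $\xi$ admits no $1$-good pair \eqref{eq:model}. This event depends only on the variables $\omega_{\xi w}$, $w\in\WW$. Its probability is at most $\rho^{-C}\exp(-\rho^{-\gamma/2})$.

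\begin{lemma}\label{lem:union}
There is $\omega$ such that every $\bar K\in\FF_0$ has a safe set in which no state fails.
\end{lemma}

\begin{proof}
Suppose that, for some $\omega$ and $\bar K$, every safe set contains a failing state. Then we can choose states $\xi_1,\dots,\xi_M$ in turn so that $\xi_n$ belongs to $\GG(\{\xi_1,\dots,\xi_{n-1}\})$ and fails for it. These states are distinct by Lemma \ref{lem:safe}.

Now fix $\bar K$ and a sequence of distinct states. The safe sets are then determined, and the $M$ failure events depend on disjoint sets of variables. So they are independent. Summing over $\bar K$ and over all sequences, we bound the probability of the situation above by
\[
e^M\Bigl((\#\WW)^p\,\rho^{-C}\exp(-\rho^{-\gamma/2})\Bigr)^M<1.\qedhere
\]
\end{proof}

\subsection{The recurrent compact set}
Take $\omega$ from Lemma \ref{lem:union} and put $\tilde K=K^\omega$. By the continuity of limit geometries, $\tilde K$ has a neighbourhood $\mathcal O$ such that \eqref{eq:pert} remains true with the maps $\hat F^\theta_w$ of any $\hat K\in\mathcal O$ in place of $F^{\theta,\omega}_w$.

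Let $\hat K\in\mathcal O$ and $K'\in\FF$. Choose $\bar K\in\FF_0$ within $\rho^{m+2}$ of $K'$, and let $\GG$ be its safe set from Lemma \ref{lem:union}. Let $\LL$ be the set of triples that are $3$-good for $K'$ and $\GG$. It is compact and non-empty, and its interior contains the $2$-good triples. We claim that it is recurrent for $(\hat K,K')$.

Let $u\in\LL$, and regard its approximant $\bar u$ as a configuration for $\bar K$. Points of $E_u$ and $E_{\bar u}$ with the same itinerary differ by $O(\rho^{m+2})$, and so do the points $x^\theta_\bw$ and $x^{\bar\theta}_\bw$. Hence $\bar u$ is $4$-good. Its state $\xi$ does not fail, so $(\bar\theta w,E_{T_{w,w'}\bar u}-\sigma\omega_{\xi w})$ is $1$-good for some $w,w'$.

Let $\hat u$ be the image of $u$ under the renormalization of $(\hat K,K')$ by $w,w'$. Then
\[
E_{\hat u}=(\hat F^\theta_w)^{-1}\circ F^\theta_w\,(E_{T_{w,w'}u}).
\]
The sets $E_{T_{w,w'}u}$ and $E_{T_{w,w'}\bar u}$ are bounded and at Hausdorff distance $O(\rho^{m+1})$. By \eqref{eq:pert}, $E_{\hat u}$ is at Hausdorff distance $O(\rho^{m+1/2})$ from $E_{T_{w,w'}\bar u}-\sigma\omega_{\xi w}$. So $\hat u$ is $2$-good, and it lies in the interior of $\LL$. This proves Theorem \ref{thm:rec}. \qed

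\section{Proof of Proposition \ref{prop:proj}}\label{sec:proj}

Let $d'$ be the exponent of $E$ and put $D=d+d'\in[2+\gamma,4]$. Let $Y$ be a maximal $\rho$-separated subset of $E\cap B(y_0,r_0)$, so that $\#Y\approx\rho_1^{-d'}$. Call a square $S$ of the grid of mesh $\rho$ \emph{rich} if $x^\theta_w+S$ meets $Y$ for at least $\rho^{-\gamma+\ve}$ blocks $w\in\WW'$. It is enough to find $\rho^{-2+\ve}$ rich squares.

Let $\mathcal P$ be the set of $(w,y)\in\WW'\times Y$ such that $y-x^\theta_w$ lies in a rich square. These differences meet $O(\rho^{-2})$ squares, and a square that is not rich receives $O(\rho^{-\gamma+\ve})$ pairs. Since $\#(\WW\times Y)=\rho^{-D+o(1)}$, the set $\mathcal P$ contains at least a quarter of $\WW\times Y$.

Consider the bounded set and the maps
\[
X=\bigl\{\bigl(f_v(c_a),\,(y-y_0)/r_0\bigr):v\in\mathcal V,\ y\in Y\bigr\}\subset\C^2,\qquad \pi_\bs(z_1,z_2)=z_2-\phi_\bs(z_1)/r_0 .
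\]
The set $X$ has $\approx\rho_1^{-D}$ points, at mutual distances $\gtrsim\rho_1$. We identify $\WW\times Y$ with $\mathcal S\times X$. Under this identification $y-x^\theta_w=y_0+r_0\pi_\bs(z)$.

By \eqref{eq:steer}, the maps $\pi_\bs$ are uniformly Lipschitz on $X$. For $\bs$ uniform in $\mathcal S$ and distinct $z,z'\in X$, we have
\begin{equation}\label{eq:trans}
\mathbb P\bigl(|\pi_\bs z-\pi_\bs z'|\le\tau\bigr)\lesssim\frac{\tau^2}{|z-z'|^2}\qquad\text{whenever }\tau\ge|z-z'|/\Lambda .
\end{equation}
Indeed, if $|z_1-z_1'|$ is at most a small multiple of $|z-z'|$, then $|\pi_\bs z-\pi_\bs z'|\ge|z-z'|/2$ for all $\bs$. Otherwise \eqref{eq:steer} shows that the $\Lambda^2$ numbers $\pi_\bs z-\pi_\bs z'$ are at mutual distances $\gtrsim|z-z'|/\Lambda$.

Define $J$ by $\Lambda^{-J-1}<2\rho_1\le\Lambda^{-J}$. For $1\le j\le J$, a \emph{cell} of level $j$ is a non-empty intersection of $X$ with a cube of the grid of mesh $\Lambda^{-j}$. Two cells of level $j$ are \emph{siblings} if $j=1$ or if they lie in the same cell of level $j-1$. Siblings \emph{conflict} for $\bs$ if their images under $\pi_\bs$ are within $\Lambda^{-j}$ of each other. Let $n_\bs(Q)$ be the number of cells in conflict with $Q$, including $Q$ itself.

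By (E3) and the regularity of $E$, there are $O(2^{iD})$ cells of level $j$ within $2^i\Lambda^{-j}$ of a given one. So \eqref{eq:trans} gives
\begin{equation}\label{eq:conf}
\mathbb E\,n_\bs(Q)\lesssim\sum_{1\le2^i\lesssim\Lambda}2^{i(D-2)}\lesssim\Lambda^{D-2}.
\end{equation}

We select cells as in the Caro--Wei proof of Tur\'an's theorem \cite{AS}. Give the cells independent uniform labels in $[0,1]$. For a given $\bs$, keep a cell if it has the smallest label among the cells in conflict with it. Keep a point $z$ if all its cells $Q_1(z),\dots,Q_J(z)$ are kept. This has probability $\prod_jn_\bs(Q_j(z))^{-1}$.

Average this probability over $(\bs,z)\in\mathcal P$. By Jensen's inequality, \eqref{eq:conf} and the density of $\mathcal P$, the average is at least
\[
\exp\Bigl(-\sum_j\mathbb E_{\mathcal P}\log n_\bs(Q_j(z))\Bigr)\ge\prod_j\bigl(\mathbb E_{\mathcal P}\,n_\bs(Q_j(z))\bigr)^{-1}\ge(C\Lambda^{D-2})^{-J},
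\]
where $C$ does not depend on $\Lambda$. So, for some $\bs$ and some labels, the number of kept points $z$ with $(\bs,z)\in\mathcal P$ is
\[
\gtrsim\rho_1^{-D}(C\Lambda^{D-2})^{-J}\ge\rho_1^{-2+\log C/\log\Lambda}.
\]

Take two kept points in different cells of level $J$. At the first level where they separate, they lie in siblings that do not conflict. So their images are more than $2\rho_1$ apart, and they give different rich squares. The number of points in a cell of level $J$ is bounded in terms of $\Lambda$. Choose $\Lambda$ with $\log C/\log\Lambda<\ve/2$. Since $\rho_1=\rho^{1+o(1)}$, there are at least $\rho^{-2+\ve}$ rich squares when $\rho$ is small. \qed

\section{Proof of Proposition \ref{prop:ent}}\label{sec:ent}

Put $\beta_0=\min(\beta,1)$. For each integer $C$, let $\FF$ consist of those Cantor sets $K$ in the statement that satisfy three conditions:
\begin{itemize}
\item $K\subset B(0,C)$;
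\item (E1)--(E3) hold with constant $C$, exponent $\beta_0$ and $\mu=1+1/C$;
\item each inverse branch $\varphi=f_{(b',b)}$ has $C^{1+\beta}$ norm at most $C$, and $|D\varphi|\le1/\mu$, on the $1/C$-neighbourhood of $K(b)$.
\end{itemize}
These families are uniform, and they exhaust the sets in the statement.

Let $\delta$ be small and $\ell=\delta^{1/\beta}$. The \emph{record} of $K\in\FF$ lists, for each letter $b$, the squares of the grid of mesh $\ell$ that meet $K(b)$. At the centre of each such square, it also lists the partial derivatives of order at most $\lceil\beta\rceil$ of the branches $f_{(b',b)}$, rounded to precision $\ell\delta$. By (E3) there are $O(\ell^{-d_2})$ squares. So there are at most $\exp(O(\delta^{-d_2/\beta}\log(1/\delta)))$ records. It suffices to show that two sets $K,\tilde K$ with the same record are at distance $O(\delta\log^2(1/\delta))$.

By Taylor's formula, corresponding branches satisfy $|\varphi-\tilde\varphi|\lesssim\ell\delta$ and $|D\varphi-D\tilde\varphi|\lesssim\delta$ on the $10\ell$-neighbourhood of $K(b)$.

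Next, points $x,\tilde x$ with the same itinerary satisfy $|x-\tilde x|\lesssim\ell\delta$. To see this, take a point of $\tilde K$ in the same square as $g^n(x)$ and with the same first letter. Pull both points back along the first $n$ steps of the itinerary. Each step divides their distance by at least $\mu$ and adds $O(\ell\delta)$. Now let $n\to\infty$.

Fix $\theta$ and $x\in K(\theta_0)$. Put
\[
z_n=f_{\theta|n}(c_{\theta_0}),\qquad\Delta_n=f_{\theta|n}(x)-z_n,\qquad s_n=f'_{\theta|n}(c_{\theta_0}),\qquad k_n=\Delta_n/s_n,
\]
so that $k_n\to k^\theta(x)$. Define the same objects for $\tilde K$. Since $(\ell\delta)^{\beta_0}\le\delta$, derivatives of corresponding branches at points $O(\ell\delta)$ apart differ by $O(\delta)$. Hence $\tilde s_n/s_n=1+O(n\delta)$ for $n\le1/\delta$.

Let $n_1=O(\log(1/\delta))$ be the first $n$ with $|\Delta_n|<\ell$. Then $|s_{n_1}|\gtrsim\ell$, and so $|k_{n_1}-\tilde k_{n_1}|\lesssim\delta\log(1/\delta)$. For $n\ge n_1$ we have $k_{n+1}=L_nk_n$, where $L_n$ is the real linear map
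\[
L_n=s_{n+1}^{-1}\Bigl(\int_0^1D\varphi(z_n+\tau\Delta_n)\,d\tau\Bigr)s_n
\]
and $\varphi$ is the branch used at that step. Both $L_n$ and $\tilde L_n$ are $Id+O(\mu^{-\beta_0n})$. The estimates above also give $|L_n-\tilde L_n|\lesssim(n+1)\delta$. Therefore
\[
|k^\theta(x)-\tilde k^\theta(\tilde x)|\lesssim\delta\log(1/\delta)+\sum_n\min\bigl((n+1)\delta,\ \mu^{-\beta_0n}\bigr)\lesssim\delta\log^2(1/\delta).
\]
This proves the proposition. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:flex}

In this section $K,\alpha,d,d',\beta$ are as in Theorem \ref{thm:B}, and the letters $\rho$ and $\ve$ get new meanings. Put $\kappa=2-d$, $q=4+d/\alpha$ and $\XX=\{sK+t:|s|\ge1,\ t\in\C\}$. If $X$ is an affine copy of $K$ and $z$ is uniform in a disc of radius $\delta$, then (E3) gives
\begin{equation}\label{eq:thin}
\mathbb P(\dist(z,X)<\tau)\lesssim(\tau/\delta)^\kappa .
\end{equation}

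\begin{lemma}\label{lem:net}
For small $\delta$ there is a list of $O(\delta^{-q})$ affine copies of $K$, with ratios $\gtrsim1$, with the following property. For each $X\in\XX$ there are a member $X^*$ of the list and a map $\psi:\C\to\C$ such that $X\cap B(0,10)\subset\psi(X^*)$, and $\psi-Id$ has supremum and Lipschitz constant at most $\delta$.
\end{lemma}

\begin{proof}
We may assume that $X=sK+t$ meets $B(0,10)$. If $|s|$ is bounded, it is enough to round $s$ and $t$. Otherwise (E1) gives a word $\ba$ with $X\cap B(0,10)\subset sK(\ba)+t$ and $|s|\,r(\ba)\approx1$.

Write $\ba=\ba'\bb$, where $\bb$ is the shortest suffix with $r(\bb)\le\delta^{1/\alpha}$, or $\bb=\ba$ if there is none. There are $O(\delta^{-d/\alpha})$ possible words $\bb$. By (E2), on $K(\bb)$ we have $sf_{\ba'}+t=\psi\circ A$, where $A$ is affine and $\psi-Id$ has supremum and Lipschitz constant $O(\delta)$. The set $A(K(\bb))$ is bounded and has diameter $\approx1$. So we can round $A$ to one of $O(\delta^{-4})$ maps and keep these bounds. Put $X^*=A(K)$, and extend $\psi-Id$ to a bounded Lipschitz function on $\C$. Finally, replace $\delta$ by a small multiple of itself.
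\end{proof}

\subsection{Rules and controls}
Let $\ve>0$ be small. Let $\DD$ be a maximal $10\ve$-separated subset of the unit disc, and define $\rho$ by $\#\DD=\rho^{-d'}$. Since $d'<2$, the ratio $\rho/\ve$ tends to zero with $\ve$. We fix $\ve$ so that this ratio is small. Words are now words in the alphabet $\DD$, concatenated in the ordinary way, and $v|_n$ is the prefix of $v$ of length $n$.

A \emph{past} is a left-infinite sequence $\vartheta$ of digits, and $P_0(\vartheta)$ is its last digit. A \emph{rule} is a complex function $P$ on pasts with $\|P-P_0\|_\infty\le\ve$. A \emph{control} is a complex function $\eta$ on finite words with $\|\eta\|_\infty\le\ve$. A rule, a past and a control assign to each finite or infinite word $v$ the \emph{position}
\begin{equation}\label{eq:pos}
z(v)=\sum_{n=1}^{|v|}\rho^{n-1}\bigl(P(\vartheta\,v|_n)+\eta(v|_n)\bigr).
\end{equation}
All extensions of $v$ have positions within $2\rho^{|v|}$ of $z(v)$. After the change of coordinates $z\mapsto\rho^{-|v|}(z-z(v))$, these positions are again of the form \eqref{eq:pos}, with past $\vartheta v$. We call this \emph{restarting at $v$}. It maps $\XX$ into itself.

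Given a set $X$, a finite word $v$ is \emph{dead} if $\dist(z(v),X)\ge3\rho^{|v|}$, and \emph{alive} otherwise. The finite extensions of a dead word are dead, and its infinite extensions have positions outside $X$. This holds whatever the rule and the control do afterwards.

\begin{definition}
A rule is \emph{$(\delta,T)$-evasive} if it depends only on the last $T$ digits and the following holds. For every past and every $X\in\XX$, some control with $\|\eta\|_\infty\le\delta$ makes all words of length $T$ dead.
\end{definition}

By \eqref{eq:thin}, every disc of radius $\ve/2$ contains a point at distance at least $3\rho$ from $X$. So $P_0$ is $(\ve/2,T)$-evasive for all $T\ge1$.

\subsection{Building the control into the rule}

\begin{proposition}\label{prop:amp}
There is $T_0$ with the following property. Let $T\ge T_0$ and $\delta_*=\rho^{\kappa T/(2q+8)}$. Let $P$ be $(\delta,T)$-evasive, with $\|P-P_0\|_\infty+\delta\le\ve$. Then there is a $(3\delta_*,27T)$-evasive rule $P'$ with $\|P'-P\|_\infty\le\delta$.
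\end{proposition}

\begin{proof}
We will use the inequalities $\kappa<d'\le1.1\kappa$ and $\delta_*^{-(q+2\kappa)}\le\rho^{-\kappa T/2}$.

\smallskip\noindent\emph{Step 1: models in general position.}
A \emph{model} $i$ consists of a word $\vartheta_i\in\DD^T$, used as a past, and a member $X_i$ of the list of Lemma \ref{lem:net} for $\delta_*$. The number of models is $S\lesssim\rho^{-d'T}\delta_*^{-q}$.

Give each model a random control $\eta_i$. Its values on words of length at most $20T$ are independent and uniform in $B(0,\delta_*)$, and it vanishes on longer words. Different models are independent. Let $z_i$ be the positions given by $P$, $\vartheta_i$ and $\eta_i$. Let $V_i$ and $W_i$ be the sets of words of lengths $15T$ and $20T$ that are alive for $X_i$, and put $W=\bigcup_iW_i$. By \eqref{eq:thin}, a word $v$ with $|v|\le20T$ is alive with probability $\lesssim(\rho^{|v|}/\delta_*)^\kappa$.

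We claim that the following holds with probability close to $1$.
\begin{itemize}
\item[$(*)$] If a word of length $15T+h$, with $0\le h\le5T$, begins with a word $v\in V_i$ and ends with a word $v'\in V_{i'}$, then $h=0$ and $i=i'$.
\end{itemize}
For fixed $h$ and $i\ne i'$, independence shows that the expected number of exceptions is
\begin{equation}\label{eq:exc}
\lesssim\rho^{-20d'T}(\rho^{15T}/\delta_*)^{2\kappa}.
\end{equation}
Suppose now that $i=i'$ and $h\ge1$, and let $j$ be the length of the longest common prefix of $v$ and $v'$. For given $h$ and $j$ there are at most $\rho^{-d'(20T-j)}$ such words. If $j<15T$, the variable $\eta_i(v'|_{j+1})$ does not occur in $z_i(v)$, and it occurs in $z_i(v')$ with coefficient $\rho^j$. So, given that $v\in V_i$, the probability that $v'\in V_i$ is $\lesssim(\rho^{15T-j}/\delta_*)^\kappa$. For $j=15T$ this bound is trivial. Since $d'>\kappa$, we again get \eqref{eq:exc} for each $h$ and $j$.

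In total, the expected number of exceptions is
\[
\lesssim T^2S^2\rho^{-20d'T}(\rho^{15T}/\delta_*)^{2\kappa}\lesssim T^2\rho^{(30-24.2-1)\kappa T},
\]
which proves the claim. By Markov's inequality we can fix the controls $\eta_i$ so that $(*)$ holds and $\#W\lesssim S\rho^{-20d'T}(\rho^{20T}/\delta_*)^\kappa$. Then
\begin{equation}\label{eq:few}
20T\,\#W\,(\rho^{4T}/\delta_*)^\kappa\lesssim T\rho^{(24-23.1-0.5)\kappa T},
\end{equation}
and the right side tends to zero as $T\to\infty$.

\smallskip\noindent\emph{Step 2: the new rule.}
By $(*)$, each $v\in W$ belongs to exactly one $W_i$. Let $\eta^v$ be a control of size at most $\delta$ that kills all words of length $T$ for the rule $P$, the past $\vartheta_iv$ and the set $\rho^{-20T}(X_i-z_i(v))\in\XX$. Define
\[
P'(\vartheta)=P(\vartheta)+\eta^v(y)\quad\text{if $\vartheta$ ends with $vy$, where $v\in W$ and $1\le|y|\le T$,}
\]
and $P'(\vartheta)=P(\vartheta)$ otherwise. By $(*)$ there is at most one such decomposition. The rule $P'$ depends only on the last $21T$ digits.

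It remains to show that $P'$ is evasive. Fix a past $\vartheta$ and a set $X\in\XX$.

\smallskip\noindent\emph{Step 3: removing the influence of the past.}
During the first $5T$ steps, use a control that equals a constant $t\in B(0,\delta_*)$ on words of length one and vanishes on longer words. This translates all positions by $t$. By \eqref{eq:thin} and \eqref{eq:few}, we can choose $t$ so that every word of length $4T$ that occurs inside a word of $W$ is dead.

Let $u$ be an alive word of length $5T$. Then $u|_{4T}$ occurs in no word of $W$. Restart at $u$, and let $X_u\in\XX$ be the image of $X$. Choose the model $i$ such that $\vartheta_i$ is the end of $u$ and $X_u\cap B(0,10)\subset\psi(X_i)$, with $\psi$ as in Lemma \ref{lem:net}. Let $\hat z$ be the positions given by the rule $P'$, the past $\vartheta u$ and the control $\eta_i$.

\smallskip\noindent\emph{Step 4: every word $v$ of length $21T$ is dead for $\hat z$ and $X_i$.}
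Number the places of $\vartheta uv$ so that $u$ occupies the places $1,\dots,5T$. A word of $W$ at the places $j+1,\dots,j+20T$ alters the rule only at the steps $j+20T+1,\dots,j+21T$. If $j\le0$ and one of these steps comes after step $5T$, then the word contains $u|_{4T}$, which is impossible. So only occurrences with $j\ge1$ matter.

In particular $P'=P$ at the steps $5T+1,\dots,20T$, and $\hat z(v|_{15T})=z_i(v|_{15T})$. If $v|_{15T}\notin V_i$, then $v$ is dead.

Suppose that $v|_{15T}\in V_i$. By $(*)$, the only possible occurrence with $1\le j\le10T$ has $j=5T$ and belongs to $W_i$. Occurrences with $j>10T$ act too late to matter. So $\hat z(v|_{20T})=z_i(v|_{20T})$. Either $v|_{20T}$ is dead, or it lies in $W_i$. In the second case, during the next $T$ steps $P'$ adds to $P$ the control chosen for this word in Step 2, and $v$ is dead.

\smallskip\noindent\emph{Step 5: from the model to $X_u$.}
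The position of a word of length $n$ differs from that of its parent by at most $2\rho^{n-1}$. By the bounds on $\psi-Id$, the points $\psi(\hat z(v))$, $|v|\ge1$, are therefore the positions given by $P'$, $\vartheta u$ and a control of size at most $3\delta_*$. Use this control after $u$.

For $|v|=21T$, Step 4 gives $\dist(\psi(\hat z(v)),X_u)\ge3(1-\delta_*)\rho^{|v|}$. So all children of $v$ are dead for $X_u$. We do this for every alive $u$. Since $5T+21T+1\le27T$, the rule $P'$ is $(3\delta_*,27T)$-evasive.
\end{proof}

\subsection{Construction of $K'$}
Take $T_0$ large. Put $T_j=27^jT_0$, $\delta_0=\ve/2$ and $\delta_{j+1}=3\rho^{\kappa T_j/(2q+8)}$. We may assume that $\delta_{j+1}\le\delta_j/2$. Since $2\cdot27^2\le1500$ and $\beta=\kappa/(1500(q+4))$, we have
\begin{equation}\label{eq:delta}
\delta_j\le3\rho^{\beta T_{j+1}}\qquad(j\ge1).
\end{equation}
Starting from $P_0$, Proposition \ref{prop:amp} gives $(\delta_j,T_j)$-evasive rules $P_j$. They converge to a rule $P$ with $\|P-P_j\|_\infty\le2\delta_j$. If two pasts share their last $n$ digits and $T_j\le n<T_{j+1}$, then $P_j$ takes the same value on both. So by \eqref{eq:delta} the values of $P$ on them differ by $O(\rho^{\beta n})$.

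Let $Y_1,Y_2,\dots$ list the sets $sK+t$, with $s\neq0$ and $t$ Gaussian rationals, each one infinitely often. Fix a past $\vartheta$ and use the rule $P$. Put $n_j=T_1+\dots+T_{j-1}$. We define a control $\eta$ on the words with length in $(n_j,n_j+T_j]$, successively for $j=1,2,\dots$.

Restart at each word of length $n_j$. If the image of $Y_j$ is not in $\XX$, use the zero control. If it is, take the control provided by the evasive rule $P_j$ and add $P_j-P$ to it. This kills all words of length $n_j+T_j$ for $Y_j$. The control has size at most $3\delta_j\le\ve$, and $|\eta(v)|\lesssim\rho^{\beta|v|}$ by \eqref{eq:delta}. Each listed set falls in the second case at some stage. Therefore
\[
K'=\{z(x):x\in\DD^{\mathbb N}\}
\]
is disjoint from every $Y_j$.

It remains to check that $K'$ is a conformal Cantor set. If $x$ and $y$ have a longest common prefix of length $n$, then
\[
5\ve\rho^n\le|z(x)-z(y)|\le4\rho^n .
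\]
Hence $z$ is injective and $HD(K')=d'$. Let $x^+$ be $x$ without its first digit, and define $g'(z(x))=z(x^+)$. By the bounds on $P$ and $\eta$, the $i$-th coefficient in the series \eqref{eq:pos} for $x$ differs by $O(\rho^{\beta i})$ from the $(i-1)$-th coefficient for $x^+$. Summing over $i>n$, we get
\[
\bigl|g'(z(x))-g'(z(y))-\rho^{-1}(z(x)-z(y))\bigr|\lesssim\rho^{(1+\beta)n}\lesssim|z(x)-z(y)|^{1+\beta}.
\]
By Whitney's extension theorem \cite[Ch.~VI]{St}, $g'$ extends to a $C^{1+\beta}$ map of the plane whose derivative on $K'$ is $\rho^{-1}Id$.

For $n$ large, take as pieces the closed discs $G'(v)$ with centre $z(v)$ and radius $3\rho^n$, where $v\in\DD^n$. They are disjoint, and $Dg'$ is close to $\rho^{-1}Id$ near them. The set $g'(G'(v))$ lies between the discs with centre $z(v^+)$ and radii $2\rho^{n-1}$ and $4\rho^{n-1}$. So it contains the pieces whose word begins with $v^+$, and it misses the others. These data define $K'$ as a conformal Cantor set of class $C^{1+\beta}$, whose type is the $n$-block presentation of the full shift.

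Finally, $(sK+t)\cap K'=\emptyset$ for all Gaussian rationals $s\neq0$ and $t$. This rules out stable intersection for every $(s,t)$. The case $s=1$ shows that $K-K'$ has empty interior. \qed

\end{document}
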